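\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\large\textbf{TWO-VERTEX DIVISORS AND THE JACOBIANS OF RANDOM GRAPHS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}

\begin{abstract}
We determine how often the Jacobian of an Erd\H{o}s--R\'enyi random graph of fixed edge density is generated by the difference of two vertices. Given that the Jacobian is cyclic, such a generator exists with probability tending to $1$, and a fixed pair of vertices gives one with probability tending to $6/\pi^2$. This settles a problem of Brandfonbrener, Devlin, Friedenberg, Ke, Marcus, Reichard and Sciamma. More generally, the subgroup generated by $k$ random edges is close in total variation to the subgroup generated by $k$ uniform elements. The proof combines a moment estimate at small primes with a self-improving bound for the level sets of harmonic functions, which holds modulo all large primes at once.
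\end{abstract}

\section{Introduction}\label{Sec1}

Let $G$ be a connected graph on the vertex set $V=\{1,\dots,n\}$ with Laplacian matrix $L$, and let $\Z^V_0$ be the group of integer vectors whose coordinates sum to zero. The \textit{Jacobian} of $G$, also called its sandpile group or critical group, is the finite abelian group
$$
J=\Z^V_0/L\Z^V.
$$
Its order is the number $\tau=\tau(G)$ of spanning trees of $G$. For $x,y\in V$, let $\delta_{xy}\in J$ be the class of $\mathbf e_x-\mathbf e_y$. These \textit{two-vertex divisors} generate $J$. Following Becker and Glass \cite{BG16}, we call $\{x,y\}$ a \textit{generating pair} if the single element $\delta_{xy}$ generates $J$.

Throughout the paper we fix $0<q<1$ and take $G$ to be the random graph $G(n,q)$, in which each edge is present independently with probability $q$. An event holds \textit{with high probability} if its probability tends to $1$ as $n\to\infty$. The graph $G$ is connected with high probability, so conventions for disconnected graphs do not affect any of the limits below. We write $J_p$ for the Sylow $p$-subgroup of $J$ and $d(A)$ for the least number of generators of a group $A$.

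The abstract group $J$ is well understood. Lorenzini \cite{Lor08} asked how often it is cyclic. Heuristics of Cohen--Lenstra type were proposed in \cite{CLP15,CKL15}, and Wood proved the predicted law for the Sylow subgroups.

\begin{theorem}\label{thmWood}
(\cite[Theorem 1.1 and Section 9]{Woo17}) There are independent random finite abelian $p$-groups $Y_p$, one for each prime $p$, such that $(J_p)_{p\le K}$ converges in distribution to $(Y_p)_{p\le K}$ for every fixed $K$. They satisfy
$$
\PP(Y_p\cong A)=\frac{\#\{\text{perfect symmetric bilinear maps }A\times A\to\mathbb C^\times\}}{|A|\,|\Aut(A)|}\prod_{i=0}^\infty(1-p^{-2i-1})
$$
for every finite abelian $p$-group $A$, and
\begin{equation}\label{eqrank}
\PP(d(Y_p)=r)=\frac{p^{-r(r+1)/2}}{\prod_{i=1}^r(1-p^{-i})}\prod_{i=1}^\infty(1+p^{-i})^{-1}.
\end{equation}
\end{theorem}

Hodges \cite{Hod23} refined this result by including the duality pairing on $J$. Cyclicity depends on all primes at once, including primes much larger than $n$. It was treated by Nguyen and Wood.

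\begin{theorem}\label{thmNW}
(\cite[Theorem 1.1]{NW22b}) If $q=1/2$, then
$$
\lim_{n\to\infty}\PP(J\text{ is cyclic})=\prod_{i=1}^\infty\zeta(2i+1)^{-1}\approx0.7935.
$$
\end{theorem}

These theorems do not say where the elements $\delta_{xy}$ lie in $J$. Let $G_{xy}$ be the graph obtained from $G$ by deleting the edge $xy$ if it is present and adding it otherwise. Lorenzini \cite[5.1]{Lor89} showed that $J$ is cyclic if $\tau(G)$ and $\tau(G_{xy})$ are coprime for some edge $xy$. Brandfonbrener, Devlin, Friedenberg, Ke, Marcus, Reichard and Sciamma \cite[Corollary 1.2]{BDF18} proved that
\begin{equation}\label{eqgcd}
\{x,y\}\text{ is a generating pair}\iff\gcd(\tau(G),\tau(G_{xy}))=1.
\end{equation}
In answer to a question of Lorenzini, Becker and Glass \cite[Section 2]{BG16} gave a graph which has a cyclic Jacobian and no generating pair. The corresponding problem for random graphs was posed in \cite[Section 6]{BDF18}, with conjectures and numerical evidence on the probability that some $\delta_{xy}$ generates $J$. Our first theorem solves this problem. Here $\varphi$ is Euler's function.

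\begin{theorem}\label{thmA}
Let $0<q<1$ be fixed.
\begin{enumerate}
\item We have $\displaystyle\lim_{n\to\infty}\PP(\text{some edge of }G\text{ is a generating pair}\mid J\text{ is cyclic})=1$.
\item We have $\displaystyle\lim_{n\to\infty}\PP(\delta_{12}\text{ generates }J\mid J\text{ is cyclic})=6/\pi^2$, and
$$
\lim_{n\to\infty}\PP(\delta_{12}\text{ generates }J)=\zeta(2)^{-1}\prod_{i=1}^\infty\zeta(2i+1)^{-1}\approx0.4824.
$$
\item If $g(G)$ is the number of generating pairs, then
$$
\frac{g(G)}{\binom n2}-\frac{\varphi(\tau)}{\tau}\,\mathbf 1_{J\text{ is cyclic}}\longrightarrow0\quad\text{in probability.}
$$
\end{enumerate}
\end{theorem}

\begin{remark}
By (\ref{eqgcd}), part (1) says that Lorenzini's sufficient condition for cyclicity is also necessary for almost all graphs. Part (2) gives the limiting probability that $\tau(G)$ and $\tau(G_{12})$ are coprime.
\end{remark}

The quantity subtracted in part (3) is the probability that a uniform element generates $J$. The next theorem shows that this agreement extends to any fixed number of two-vertex divisors and to every property of the subgroup which they generate. We write $\TV$ for the total variation distance.

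\begin{theorem}\label{thmB}
Fix $k\ge1$. Let $D$ be the set of all ordered pairs of distinct vertices, or its subset of adjacent pairs, or its subset of non-adjacent pairs. Given $G$, let $\nu_G$ be the law of the subgroup $\langle\delta_{x_1y_1},\dots,\delta_{x_ky_k}\rangle$ of $J$, where the $(x_i,y_i)$ are independent and uniform in $D$. Let $\nu'_G$ be the law of the subgroup generated by $k$ independent uniform elements of $J$. Then $\TV(\nu_G,\nu'_G)\to0$ in probability.
\end{theorem}

Glass and Kaplan \cite[Research Project 7]{GK19} proposed to study generation by several two-vertex divisors when $J$ is not cyclic. For random graphs we obtain the following description. Let $Q_{p,k}$ be the quotient of $Y_p$ by $k$ independent uniform elements, all choices being independent for different $p$.

\begin{theorem}\label{thmC}
Let $0<q<1$ be fixed.
\begin{enumerate}
\item With high probability, there are $d(J)$ edges of $G$ whose two-vertex divisors generate $J$.
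\item For every $k\ge1$, the group $Q_k=\prod_pQ_{p,k}$ is almost surely finite, and
$$
\lim_{n\to\infty}\PP\bigl(J/\langle\delta_{12},\delta_{34},\dots,\delta_{2k-1,2k}\rangle\cong A\bigr)=\PP(Q_k\cong A)
$$
for every finite abelian group $A$. For the trivial group, this limit is $\prod_{i=k+1}^\infty\zeta(2i)/\zeta(i)$.
\end{enumerate}
\end{theorem}

The main difficulty is to show that the index of $\langle\delta_{12}\rangle$ rarely has a large prime factor. A prime $p$ divides this index exactly when some non-constant function $f:V\to\F_p$ with $Lf=0$ satisfies $f(1)=f(2)$. The size of a minor of $L$ only bounds the number of its prime factors by $n^{1+o(1)}$, while the Littlewood--Offord inequality saves only $n^{-1/2}$ for each prime. We close this gap by an iteration. A small ball estimate of strength $n^{-\alpha}$ implies that functions which are harmonic outside a bounded set have small level sets. Hal\'asz's inequality then improves the estimate to $n^{-\alpha-1/3}$. Two rounds give $n^{-7/6}$, which is enough.

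Several ingredients come from earlier work. Following the nullity of a symmetric matrix as it grows, and decoupling the resulting quadratic form, are ideas of Costello, Tao and Vu \cite{CTV06} (see also \cite{CV08}). Restricting attention to the prime factors of a minor which has already been exposed is the ``watch list'' argument of Nguyen and Wood \cite{NW22a}. Lemma \ref{lemcond} plays the role of their reshuffling of neighbours in \cite{NW22b}. At small primes we use a Fourier estimate of the kind introduced in \cite{Woo17}. We do not use Theorem \ref{thmNW} or any inverse Littlewood--Offord theorem.

Section \ref{Sec2} contains preliminaries. We treat large primes in Section \ref{Sec3} and small primes in Section \ref{Sec4}. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Section \ref{Sec5}.

\section{Principal submatrices of the random Laplacian}\label{Sec2}

We use the following notation in the rest of the paper.
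\begin{itemize}
\item We put $\theta=\min(q,1-q)$ and $e(t)=e^{2\pi it}$. The integer $n$ is always sufficiently large in terms of the fixed parameters. The letter $C$ denotes a constant depending only on $q$, which may change from line to line.
\item The adjacency matrix of $G$ is $(a_{xy})$, so $(Lf)(x)=\sum_ya_{xy}(f(x)-f(y))$. A \textit{level set} of a function $f$ on $V$ is a fibre of $f$. Homomorphisms $J\to\Z/m\Z$ correspond to functions $f:V\to\Z/m\Z$ with $Lf=0$, up to additive constants, by $\delta_{xy}\mapsto f(x)-f(y)$.
\item For a non-empty proper subset $Z\subset V$, let $L^Z$ be the matrix obtained from $L$ by deleting the rows and columns in $Z$. Let $\tau(Z)=\det L^Z$, and let $r_p(Z)$ be the nullity of $L^Z$ modulo $p$. The kernel of a matrix $M$ modulo $p$ is $\ker_pM$.
\item Vectors indexed by $V\setminus Z$ are regarded as functions on $V$ which vanish on $Z$. Thus a non-zero $f\in\ker_pL^Z$ is non-constant and satisfies $\supp Lf\subset Z$.
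\end{itemize}
By Hadamard's inequality, every minor of $L$ has absolute value at most $(2n)^n$. Hence a non-zero minor has at most $n^2$ prime factors, and ranks of submatrices modulo a prime $p>(2n)^n$ agree with ranks over $\Q$. If $G$ is connected, then $L^Z$ is positive definite. In that case $1\le\tau(Z)\le n^n$, so $\tau(Z)$ has at most $n\log_2n$ prime factors.

\subsection{Small ball probabilities}

For $x\notin Z$, put $\mu_Z(x)=|Z|^{-1}\sum_{z\in Z}a_{xz}$.

\begin{lemma}\label{lemcond}
The numbers $\mu_Z(x)$ are determined by $L^Z$. Fix $z\in Z$. Conditionally on $L^Z$, the variables $a_{xz}$ ($x\notin Z$) are independent with means $\mu_Z(x)$, and they are independent of the edges inside $Z$.
\end{lemma}

\begin{proof}
Knowing $L^Z$ is the same as knowing the edges inside $V\setminus Z$ and the number of neighbours in $Z$ of each $x\notin Z$. Given these data, the neighbourhoods in $Z$ are independent uniform subsets of the prescribed sizes.
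\end{proof}

For a function $f:V\to\F_p$, define
$$
\rho(Z,f)=\max_{b\in\F_p}\PP\Bigl(\sum_{x\notin Z}a_{xz}f(x)=b\Bigm|L^Z\Bigr).
$$
This is a function of $L^Z$ and $f$, and it does not depend on $z\in Z$. We bound it by a form of Hal\'asz's inequality \cite{Hal77}; see \cite{FJLS21} for versions over $\F_p$. We recall the standard proof in the form that we need.

\begin{lemma}\label{lemHal}
Let $\xi_1,\dots,\xi_N$ be independent $\{0,1\}$-valued random variables with variances at least $w>0$. Let $f_1,\dots,f_N\in\F_p^\times$, and suppose that no value occurs more than $\lambda N$ times. Then
$$
\max_{b\in\F_p}\PP\Bigl(\sum_i\xi_if_i=b\Bigr)=O_w\Bigl(\frac1p+\frac{\lambda}{\sqrt N}\Bigr).
$$
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ denote the distance to the nearest integer. Put $\Phi(t)=\sum_i\|tf_i/p\|^2$ and $T_s=\{t\in\F_p:\Phi(t)\le s\}$. Since $|\EE\,e(\xi_iu)|\le e^{-8w\|u\|^2}$, Fourier inversion bounds the probability by $p^{-1}\sum_te^{-8w\Phi(t)}$.

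The function $S(t)=\sum_i\cos(2\pi tf_i/p)$ satisfies
$$
S(t)\ge N-20\Phi(t),\qquad\sum_tS(t)=0,\qquad\sum_tS(t)^2\le p\lambda N^2.
$$
Therefore $T_{N/40}\ne\F_p$ and $|T_{N/40}|\le4\lambda p$. For $1\le s\le N/40$, let $h=\lfloor\sqrt{N/(40s)}\rfloor$. By the triangle inequality for $\sqrt\Phi$, the $h$-fold sumset of $T_s$ lies in $T_{N/40}$. The Cauchy--Davenport theorem gives $h(|T_s|-1)\le4\lambda p$, so $|T_s|/p\le1/p+O(\lambda\sqrt{s/N})$. Consequently
$$
\frac1p\sum_te^{-8w\Phi(t)}\le\sum_{s=1}^{\lfloor N/40\rfloor}e^{-8w(s-1)}\frac{|T_s|}{p}+e^{-8w\lfloor N/40\rfloor}=O_w\Bigl(\frac1p+\frac\lambda{\sqrt N}\Bigr),
$$
where we used $\lambda\ge1/N$ for the last term.
\end{proof}

If a sum has further independent terms, we apply the lemma after conditioning on them.

\subsection{Properties of a typical graph}

\begin{lemma}\label{lemtyp}
There is a constant $0<\gamma\le1/8$, depending only on $q$, such that the following statements hold with high probability.
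\begin{enumerate}
\item The graph $G$ is connected. For any two distinct vertices, at least $\theta n/2$ other vertices are adjacent to exactly one of them.
\item For all $X,Y\subset V$, we have $\bigl|\sum_{x\in X,\,y\in Y}(a_{xy}-q)\bigr|\le n^{7/4}$.
\item For all $Z$ and all primes $p$, we have $r_p(Z)\le n^{2/3}$.
\item For all primes $p$ and all non-zero $f:V\to\F_p$, we have $\max(|\supp f|,|\supp Lf|)>\gamma n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Connectivity is standard. The rest of (1) and (2) follows from Hoeffding's inequality and a union bound, since $2q(1-q)\ge\theta$.

For (3), it suffices to consider primes $p\le2(2n)^n$, because one of them exceeds $(2n)^n$. Fix such a prime, a diagonal matrix $\Delta$ with entries in $\{0,\dots,n-1\}$, and a partition $V=Z\sqcup I\sqcup I'$ with $|I'|>n^{2/3}$. Put $M=\Delta-(a_{xy})$. Suppose that, modulo $p$, the $I\times I$ block of $M$ is invertible and the principal submatrix on $I\cup I'$ has rank $|I|$. Then the $I'\times I'$ block is determined modulo $p$ by the other entries. This event therefore has probability at most $(1-\theta)^{\binom{|I'|}2}$. There are $e^{O(n\log n)}$ choices of $p$, $\Delta$ and the partition, so with high probability none of these events occurs. Since a symmetric matrix of rank $r$ has an invertible principal $r\times r$ submatrix, (3) follows.

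Let $s=\lfloor\gamma n\rfloor$. If (4) fails, then there are disjoint sets $S,B$ of size $s$ such that the block of $(a_{xy})$ with rows $Y=V\setminus(S\cup B)$ and columns $S$ has dependent columns modulo some prime. Fix $S,B$ and split $Y$ into sets $Y_1,Y_2$ of size at least $n/4$. Over any field, a vector with independent Bernoulli$(q)$ coordinates lies in a given subspace of codimension $c$ with probability at most $(1-\theta)^c$, since $c$ of its coordinates are then determined by the others (cf.\ \cite{Odl88}). Thus the columns of the $Y_i\times S$ block are dependent over a given field with probability at most $n(1-\theta)^{n/8}$.

Apply this first to $Y_1$ over $\Q$. If the $Y_1\times S$ block has a non-zero $s\times s$ minor, apply it to the independent block $Y_2\times S$ modulo each prime factor of that minor. We find that (4) fails with probability at most
$$
\binom ns^2(1+n^2)\,n\,(1-\theta)^{n/8},
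$$
which tends to $0$ if $\gamma$ is small enough.
\end{proof}

\section{Two-vertex divisors at large primes}\label{Sec3}

In this section, we show that $\tau(\{1\})$ and $\tau(\{1,2\})$ are unlikely to have a large common prime factor (Theorem \ref{thmlarge}).

\subsection{Level sets of harmonic functions}

The first lemma bounds the probability that a function can vanish on a given set and be harmonic there. It treats infinitely many primes simultaneously.

\begin{lemma}\label{lemrows}
Let $Z,B\subset V$ be disjoint and let $z_1,\dots,z_s$ be distinct elements of $Z$, where $s<|Z|$. Put $Z^{(i)}=Z\setminus\{z_1,\dots,z_i\}$ and
$$
W_p=\{f:V\to\F_p\mid f|_Z=0\text{ and }\supp Lf\subset Z\cup B\}.
$$
Let $K\ge2$, $R\ge0$ and $0<\sigma\le1$. Condition on a value of $L^Z$ such that $\tau(Z)\ne0$ and $r_p(Z)\le R$ for all $p\ge K$. Then the probability that both of the following statements hold is at most $(s+2)n^22^s\sigma^{s-2|B|-R}$.
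\begin{enumerate}
\item We have $\rho(Z^{(i)},f)\le\sigma$ for all $0\le i<s$, all $p\ge K$ and all non-zero $f\in W_p$.
\item For some $p\ge K$, there is a non-zero $f\in W_p$ with $Lf(z_1)=\dots=Lf(z_s)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_i$ be the submatrix of $L$ with columns $V\setminus Z$ and rows $V\setminus(Z^{(i)}\cup B)$. It is determined by $L^{Z^{(i)}}$. We have $\ker_pM_0=W_p$, and this space has dimension at most $|B|+r_p(Z)$. The space $\ker_pM_i$ is cut out of $\ker_pM_{i-1}$ by the equation $\sum_xa_{xz_i}f(x)=0$.

Say that step $i$ \textit{stalls at} $p$ if $\ker_pM_i=\ker_pM_{i-1}\ne0$ and every non-zero $f\in\ker_pM_{i-1}$ has $\rho(Z^{(i-1)},f)\le\sigma$. Given $L^{Z^{(i-1)}}$, this has probability at most $\sigma$. Hence, given the past, the probability that at least $u$ of the next $t$ steps stall at $p$ is at most $2^t\sigma^u$. This bound also holds trivially for $u\le0$.

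Assume (1) and (2), and fix a prime $p_*>\max(K,(2n)^n)$. Then $\dim W_{p_*}\le|B|$. If $M_s$ is not injective over $\Q$, then at least $s-|B|$ steps stall at $p_*$. This has probability at most $2^s\sigma^{s-|B|}$.

Otherwise, let $t\le s$ be the first index for which $M_t$ is injective over $\Q$. At least $t-|B|$ of the first $t$ steps stall at $p_*$. Choose a non-zero maximal minor of $M_t$. The prime $p$ in (2) divides it, so $p$ belongs to a list of at most $n^2$ primes determined by $L^{Z^{(t)}}$. At least $s-t-|B|-R$ of the remaining steps stall at $p$. The contribution of a given $t$ is therefore at most
$$
2^t\sigma^{t-|B|}\cdot n^2\,2^{s-t}\sigma^{s-t-|B|-R}=n^22^s\sigma^{s-2|B|-R}.
$$
Summing over $0\le t\le s$ and adding the first case proves the lemma.
\end{proof}

\begin{proposition}\label{proplevel}
There is a constant $K_0=K_0(q)$ such that the following holds with high probability. For every prime $p\ge K_0$ and every non-constant $f:V\to\F_p$ with $|\supp Lf|\le n^{4/5}$, all level sets of $f$ have size at most $\theta n/40$.
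\end{proposition}

\begin{proof}
Let $\eta=\min(\theta/50,\gamma/2)$ and $s=\lfloor\eta n/2\rfloor$. Suppose that $f$ is a counterexample and put $B=\supp Lf$. After subtracting a constant, we may assume that $f$ vanishes on a set $Z$ of size $2s$ disjoint from $B$. Statement (2) of Lemma \ref{lemrows} then holds with $K=K_0$, where $z_1,\dots,z_s$ are the first $s$ elements of $Z$.

Assume the conclusions of Lemma \ref{lemtyp}. Every non-zero $g\in W_p$ has $|\supp Lg|\le\gamma n$, so $|\supp g|>\gamma n$. Since $|Z^{(i)}|\ge s$, Lemma \ref{lemtyp}(2) shows that $\theta/2\le\mu_{Z^{(i)}}(x)\le1-\theta/2$ for all but $O(n^{3/4})$ vertices $x\notin Z^{(i)}$. Lemma \ref{lemHal} with $\lambda=1$ now gives
$$
\rho(Z^{(i)},g)\le C(K_0^{-1}+n^{-1/2})\le2C/K_0=:\sigma.
$$
Choose $K_0$ so large that $\sigma^{\eta/4}\le1/7$. We apply Lemma \ref{lemrows} with $R=n^{2/3}$, noting that $s-2|B|-R\ge\eta n/4$. There are at most $3^n$ pairs $(Z,B)$, so a counterexample exists with probability at most $n^3(6/7)^n+o(1)$.
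\end{proof}

Let $\cE_0$ be the event that the conclusions of Lemma \ref{lemtyp} and Proposition \ref{proplevel} hold, and let $n_0=\lfloor n^{3/4}\rfloor$. Suppose that $\cE_0$ holds and $2\le|Z|\le n_0$. The number $|Z|^2\mu_Z(x)(1-\mu_Z(x))$ counts the pairs in $Z$ with exactly one member adjacent to $x$. By Lemma \ref{lemtyp}(1),
$$
\sum_{x\notin Z}\mu_Z(x)(1-\mu_Z(x))\ge\frac1{|Z|^2}\binom{|Z|}2\Bigl(\frac{\theta n}2-|Z|\Bigr)\ge\frac{\theta n}{16}.
$$
Each term is at most $1/4$, so the set
\begin{equation}\label{eqIZ}
I_Z=\{x\notin Z\mid\mu_Z(x)(1-\mu_Z(x))\ge\theta/32\}\quad\text{satisfies}\quad|I_Z|\ge\theta n/8.
\end{equation}
If all level sets of $f:V\to\F_p$ have size at most $\lambda n$, where $\lambda\le\theta/40$, then $f$ is non-zero on at least $\theta n/10$ elements of $I_Z$. Lemma \ref{lemHal} gives
\begin{equation}\label{eqlevelrho}
\rho(Z,f)\le C(p^{-1}+\lambda n^{-1/2}).
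\end{equation}
In particular, there is a constant $C_0=C_0(q)\ge1$ such that
\begin{equation}\label{eqrhop}
\rho(Z,f)\le\rho_p:=C_0(p^{-1}+n^{-1/2})
\end{equation}
whenever $p\ge K_0$, $f$ is non-constant and $|\supp Lf|\le n^{4/5}$. We enlarge $K_0$ so that $K_0\ge3$ and $\rho_p\le2^{-6}$ for all $p\ge K_0$.

\subsection{Nullities of the principal submatrices}

For $1\le j\le n_0$, put $Z_j=\{1,\dots,j\}$ and $r_{p,j}=r_p(Z_j)$. We expose the matrices $L^{Z_j}$ in decreasing order of $j$. The matrix $L^{Z_{j-1}}$ is obtained by bordering $L^{Z_j}$ with the row and column of the vertex $j$. Hence $|r_{p,j-1}-r_{p,j}|\le1$. If the new column is not orthogonal to $\ker_pL^{Z_j}$, then the rank increases by $2$ and the nullity decreases. The event
$$
F_{p,j}=\{1\le r_{p,j}\le r_{p,j-1}\}
$$
therefore satisfies
\begin{equation}\label{eqfail}
\PP(F_{p,j}\mid L^{Z_j})\le\rho(Z_j,f)\quad\text{for every non-zero }f\in\ker_pL^{Z_j}.
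\end{equation}

For an event $\cE\subset\cE_0$, let $\cE[j]$ be the event that $L^{Z_j}$ agrees with the corresponding matrix of some graph in $\cE$. Then $\cE[j]$ is determined by $L^{Z_j}$, and $\cE\subset\cE[j]\subset\cE[j+1]$. Every property of $L^{Z_j}$ which holds on $\cE$ also holds on $\cE[j]$. For example,
\begin{equation}\label{eqfew}
\sum_p\PP(\cE[j],\ r_{p,j}\ge1)\le n\log_2n.
\end{equation}

\begin{lemma}\label{lemexc}
Fix integers $k,R\ge1$. Let $\cE\subset\cE_0$ and $p\ge K_0$. For $0\le m<n_0-k$, put
$$
\pi_{p,m}=\PP(\cE[k+m],\ r_{p,k+m+1}=0,\ r_{p,k+m}=1).
$$
Let $0<\sigma_m\le1$ be such that, on $\cE$, we have $\rho(Z_j,f)\le\sigma_m$ for all $k<j\le k+m$ and all non-zero $f\in\ker_pL^{Z_j}$. Then
$$
\PP(\cE[k],\ r_{p,k}\ge R)\le\sum_{m=R-1}^{n_0-k-1}\pi_{p,m}\,2^m\sigma_m^{(m+R-1)/2}+2^{-n_0}\,\PP(\cE[n_0],\ r_{p,n_0}\ge1).
$$
\end{lemma}

\begin{proof}
Assume $\cE[k]$ and $r_{p,k}\ge R$. Suppose first that $r_{p,j}=0$ for some $k<j\le n_0$, and write the least such $j$ as $k+m+1$. Then $r_{p,k+m}=1$ and $m\ge R-1$. Let $u$ be the number of $j$ with $k<j\le k+m$ for which $F_{p,j}$ occurs. At each of the other $m-u$ steps the nullity decreases, so $R\le1+u-(m-u)$. Thus at least $(m+R-1)/2$ of the $m$ events $\cE[j]\cap F_{p,j}$ occur. By (\ref{eqfail}), this has probability at most $2^m\sigma_m^{(m+R-1)/2}$ given $L^{Z_{k+m}}$.

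In the remaining case, $r_{p,j}\ge1$ for all $k\le j\le n_0$. Since $r_{p,n_0}\le n^{2/3}$, the same count shows that at least $(n_0-k-n^{2/3})/2\ge n_0/3$ of the events $\cE[j]\cap F_{p,j}$ occur. By (\ref{eqrhop}), this has probability at most $2^{n_0}\rho_p^{n_0/3}\le2^{-n_0}$ given $L^{Z_{n_0}}$.
\end{proof}

By (\ref{eqfew}), we have $\sum_p\pi_{p,m}\le n^2$. We also need a bound for an individual prime, which follows from the decoupling argument of \cite{CTV06}.

\begin{lemma}\label{lemquad}
Let $p\ge K_0$ and $2\le j\le n_0$. On the event $\cE_0[j]\cap\{r_{p,j}=0\}$, we have
$$
\PP(r_{p,j-1}=1\mid L^{Z_j})\le C\rho_p^{1/4}.
$$
\end{lemma}

\begin{proof}
Put $Z=Z_j$, let $\Gamma$ be the inverse of $L^Z$ modulo $p$, and let $\xi=(a_{xj})_{x\notin Z}$. Condition also on the number $b$ of neighbours of $j$ in $Z$. By the Schur complement formula, $r_{p,j-1}=1$ if and only if
\begin{equation}\label{eqquad}
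\xi^T\Gamma\xi=b+\sum_x\xi_x\quad\text{in }\F_p.
\end{equation}
Split the set $I_Z$ of (\ref{eqIZ}) into sets $I_1,I_2$ of size at least $\theta n/20$, and condition on the coordinates of $\xi$ outside $I_Z$. Let $U_i$ be the restriction of $\xi$ to $I_i$, and let $(U_1',U_2')$ be an independent copy of $(U_1,U_2)$. By two applications of the Cauchy--Schwarz inequality, the fourth power of the probability of (\ref{eqquad}) is at most the probability that (\ref{eqquad}) holds for all of $(U_1,U_2)$, $(U_1',U_2)$, $(U_1,U_2')$ and $(U_1',U_2')$. As $p$ is odd, the alternating sum of these four equations gives
\begin{equation}\label{eqbil}
(U_1-U_1')^Tv=0,\qquad\text{where }v=\Gamma_{I_1\times I_2}(U_2-U_2').
\end{equation}

The row of $\Gamma$ indexed by $x$ is a non-constant function $f$ with $\supp Lf\subset Z\cup\{x\}$. By Proposition \ref{proplevel}, it has at least $\theta n/40$ non-zero entries in $I_2$. Lemma \ref{lemHal} shows that each coordinate of $v$ vanishes with probability at most $C\rho_p$. By Markov's inequality, at least half of the coordinates of $v$ are non-zero with probability at least $1-2C\rho_p$. For any such $v$, Lemma \ref{lemHal} bounds the probability of (\ref{eqbil}) by $C\rho_p$. Hence (\ref{eqbil}) has probability at most $3C\rho_p$.
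\end{proof}

\begin{proposition}\label{proponeprime}
For fixed integers $k,R\ge1$ and all primes $p\ge K_0$, we have
\begin{equation}\label{eqoneprime}
\PP(\cE_0[k],\ r_{p,k}\ge R)\le C\,2^R\rho_p^{R-3/4}.
\end{equation}
Moreover, for fixed $K\ge K_0$,
\begin{equation}\label{eqrecip}
\sum_{p>K}\frac1p\,\PP(\cE_0[k],\ r_{p,k}\ge1)\le CK^{-1/4}+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lemexc} with $\cE=\cE_0$ and $\sigma_m=\rho_p$. Lemma \ref{lemquad} gives $\pi_{p,m}\le C\rho_p^{1/4}$, and we have
$$
\sum_{m\ge R-1}2^m\rho_p^{(m+R-1)/2}\le2^R\rho_p^{R-1}.
$$
The term $2^{-n_0}$ can be absorbed because $\rho_p\ge n^{-1/2}$. This proves (\ref{eqoneprime}).

By the case $R=1$, the primes $K<p\le n^2$ contribute at most $C\sum_{K<p\le n^2}(p^{-5/4}+n^{-1/8}p^{-1})$ to (\ref{eqrecip}). By (\ref{eqfew}), the primes $p>n^2$ contribute $o(1)$.
\end{proof}

\subsection{Improving the small ball estimate}

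The term $n^{-1/2}$ in (\ref{eqrhop}) is too large to be summed over the prime factors of a minor. We now improve it when $Z$ and $\supp Lf$ are bounded.

\begin{proposition}\label{propboot}
The following statement $H(\alpha)$ holds for $\alpha=7/6$.
\begin{quote}
For every integer $b\ge2$ there is a constant $C_b$ such that, with high probability,
$$
\rho(Z,f)\le C_b(p^{-1}+n^{-\alpha})
$$
for all primes $p\ge K_0$, all $Z$ with $2\le|Z|\le b$, and all non-constant $f:V\to\F_p$ with $|\supp Lf|\le b$.
\end{quote}
\end{proposition}

\begin{proof}
The statement $H(1/2)$ follows from (\ref{eqrhop}). It is enough to show that $H(\alpha)$ implies $H(\alpha+1/3)$ for $1/2\le\alpha\le1$. For $p<n^\alpha$ the required bound already follows from $H(\alpha)$, so we only consider primes $p\ge n^\alpha$.

Fix $b$ and put $k=18b+42$. Implied constants in this proof may depend on $q$, $\alpha$ and $b$. Let $\cE$ be the intersection of $\cE_0$ with the event in $H(\alpha)$ for the parameter $5k$. It holds with high probability and is invariant under permutations of $V$. Put $\sigma=2C_{5k}n^{-\alpha}$.

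\medskip\noindent\textbf{Step I. The largest nullity.} Let $R_*=\max_{p\ge n^\alpha}r_{p,k}$, which is determined by $L^{Z_k}$. For $1\le R\le k$, apply Lemma \ref{lemexc} with $\sigma_m=\sigma$ for $m\le4k$ and $\sigma_m=2C_0n^{-1/2}$ for $m>4k$. Summing over $p\ge n^\alpha$ and using (\ref{eqfew}), we obtain
\begin{equation}\label{eqRstar}
\PP(\cE[k],\ R_*\ge R)\ll n^2\bigl(\sigma^{R-1}+n^{-k}+2^{-n_0}\bigr)\ll n^{2-\alpha(R-1)}.
\end{equation}
The last bound is trivially valid for $R=0$ as well.

\medskip\noindent\textbf{Step II. Vanishing on a given set.} For disjoint sets $Z,B$ with $|Z|=k$ and $|B|=b$, let $\cB(Z,B)$ be the event that for some $p\ge n^\alpha$ there is a non-zero $f:V\to\F_p$ with $f|_Z=0$ and $\supp Lf\subset B$. To estimate $\PP(\cE\cap\cB(Z,B))$, we may assume by symmetry that $Z=Z_k$. On this event both statements of Lemma \ref{lemrows} hold with $s=k-1$ and $K=n^\alpha$. Indeed, $2\le|Z^{(i)}|\le k$ for $i<s$, and $|Z\cup B|\le5k$. We apply that lemma separately for each value $R<k$ of $R_*$. By (\ref{eqRstar}),
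\begin{align*}
\PP(\cE\cap\cB(Z,B))
&\ll\PP(\cE[k],\ R_*\ge k)+\sum_{R=0}^{k-1}\PP(\cE[k],\ R_*=R)\,n^2\sigma^{k-1-2b-R}\\
&\ll n^{4-\alpha(k-2b-2)}\le n^{2b+6-\alpha k}.
\end{align*}

\medskip\noindent\textbf{Step III. Level sets.} By Step II, the expected number of pairs $(Z,B)$ for which $\cE\cap\cB(Z,B)$ occurs is $O(n^{3b+6+(1-\alpha)k})$. Suppose that, for some $p\ge n^\alpha$, a non-constant $f:V\to\F_p$ with $|\supp Lf|\le b$ has a level set of size greater than $n^{7/6-\alpha}$. Choose $B\supset\supp Lf$ of size $b$. Subtracting a constant from $f$, we see that $\cB(Z,B)$ occurs for every $k$-element subset $Z$ of this level set which avoids $B$. There are $\gg n^{(7/6-\alpha)k}$ such subsets. By Markov's inequality, the probability that $\cE$ holds and such an $f$ exists is
$$
O(n^{3b+6-k/6})=O(n^{-1}).
$$
Thus, with high probability, we may apply (\ref{eqlevelrho}) with $\lambda=n^{1/6-\alpha}$ to all the functions under consideration. This gives $\rho(Z,f)\le C(p^{-1}+n^{-\alpha-1/3})$.
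\end{proof}

\begin{theorem}\label{thmlarge}
For every fixed $K\ge K_0$, the probability that $\tau(\{1\})$ and $\tau(\{1,2\})$ have a common prime factor greater than $K$ is at most $CK^{-1/4}+o(1)$. The same bound holds for the probability that $[J:\langle\delta_{12}\rangle]$ has a prime factor greater than $K$.
\end{theorem}

\begin{proof}
Let $\cE$ be the intersection of $\cE_0$ with the event in $H(7/6)$ for $b=7$. We first bound the nullity of $L^{Z_7}$. For $p<n^{1/2}$ we use (\ref{eqoneprime}). For $p\ge n^{1/2}$ we use Lemma \ref{lemexc} with $\sigma_m=2C_0n^{-1/2}$, together with (\ref{eqfew}). This gives
$$
\sum_{p>K}\PP(\cE,\ r_{p,7}\ge6)\le C\sum_{p>K}p^{-21/4}+Cn^2\cdot n^{-5/2}\le CK^{-1/4}+o(1).
$$
Next, let $2\le j\le7$. By (\ref{eqfail}), (\ref{eqfew}) and (\ref{eqrecip}),
$$
\sum_{p>K}\PP(\cE\cap F_{p,j})\le C\sum_{p>K}\Bigl(\frac1p+n^{-7/6}\Bigr)\PP(\cE[j],\ r_{p,j}\ge1)\le CK^{-1/4}+o(1).
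$$
Outside an event of probability $CK^{-1/4}+o(1)$, every prime $p>K$ therefore satisfies $r_{p,7}\le5$ and none of $F_{p,7},\dots,F_{p,2}$ occurs. In this case $r_{p,j-1}\le\max(r_{p,j}-1,1)$ for $2\le j\le7$, so $r_{p,2}\le1$. If $r_{p,2}=1$, then $r_{p,1}=0$. This proves the first assertion.

If $p$ divides $[J:\langle\delta_{12}\rangle]$, then there is a non-zero $f:V\to\F_p$ with $Lf=0$ and $f(1)=f(2)=0$. It lies in both $\ker_pL^{Z_1}$ and $\ker_pL^{Z_2}$, so the second assertion follows from the first.
\end{proof}

\section{Two-vertex divisors at small primes}\label{Sec4}

We next prove that the elements $\delta_{xy}$ are equidistributed in $J/\ell J$ for every fixed $\ell$. We do this by estimating a moment in which each character of $J$ is weighted by its average over the two-vertex divisors.

Call $f:V\to\Z/m\Z$ \textit{spread} if, for every prime $p\mid m$, all level sets of $f$ modulo $p$ have size at most $(1-\gamma)n$. This is an analogue of the notion of a code in \cite{Woo17}.

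\begin{lemma}\label{lemspread}
Fix $m\ge2$. For all sufficiently large $n$, every spread function $f:V\to\Z/m\Z$ satisfies $\PP(Lf=0)\le2m^{1-n}$.
\end{lemma}

\begin{proof}
For $g:V\to\Z/m\Z$, let $N(g)$ be the number of pairs $x<y$ such that $(f(x)-f(y))(g(x)-g(y))\ne0$. We have
$$
\sum_xg(x)\,Lf(x)=\sum_{x<y}a_{xy}(f(x)-f(y))(g(x)-g(y)).
$$
By Fourier inversion and the independence of the edges, there is $c=c(q,m)>0$ such that
\begin{equation}\label{eqFourier}
\PP(Lf=0)\le m^{-n}\sum_ge^{-cN(g)}.
\end{equation}

For a function $h$ on $V$, let $s(h)$ be $n$ minus the size of its largest level set. There is a union $Y$ of level sets of $h$ with $|Y||Y^c|\ge ns(h)/6$. Indeed, we can take a largest level set if it has size at least $n/3$, and otherwise a union of size between $n/3$ and $2n/3$.

Let $g$ be non-constant. For a prime $p\mid m$, let $g_p$ be the reduction of $g$ modulo the exact power of $p$ dividing $m$. Since $s(g)\le\sum_{p\mid m}s(g_p)$, we can choose $p$ with $s(g_p)\ge s(g)/m$. Take a union $X$ of level sets of $f$ modulo $p$ and a union $Y$ of level sets of $g_p$ such that
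$$
|X||X^c|\ge\gamma n^2/6,\qquad|Y||Y^c|\ge ns(g)/(6m).
$$
Every pair separated by both $X$ and $Y$ is counted by $N(g)$. If $u$ and $v$ are the densities of $Y$ in $X$ and in $X^c$, then the number of these pairs is $|X||X^c|\beta$, where $\beta=u(1-v)+v(1-u)$. The number $|Y||Y^c|/n^2$ is a convex combination of $u(1-u)$, $v(1-v)$, $u(1-v)$ and $v(1-u)$, each of which is at most $\beta$. Hence
$$
N(g)\ge\frac{|X||X^c||Y||Y^c|}{n^2}\ge\frac{\gamma ns(g)}{36m}.
$$
There are at most $m(nm)^s$ functions $g$ with $s(g)=s$. The sum in (\ref{eqFourier}) is therefore at most $m\sum_{s\ge0}(nm\,e^{-c\gamma n/(36m)})^s\le2m$.
\end{proof}

\begin{proposition}\label{propsmall}
Fix $\ell\ge1$, and let $D$ be as in Theorem \ref{thmB}. Given $G$, choose $(x,y)$ uniformly from $D$. The total variation distance between the conditional law of $\delta_{xy}$ in $J/\ell J$ and the uniform law on $J/\ell J$ tends to $0$ in probability.
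\end{proposition}

\begin{proof}
Let $m\ge2$ be a divisor of $\ell$. A character $\chi$ of $J$ of order $m$ is given by $\chi(\delta_{xy})=e((f(x)-f(y))/m)$ for exactly $m$ functions $f:V\to\Z/m\Z$. These functions satisfy $Lf=0$ and are non-constant modulo each prime $p\mid m$. On $\cE_0$ they are spread, by Lemma \ref{lemtyp}(4) applied to $f$ minus a constant. Put
$$
w(\chi)=\frac1{n^2}\sum_{x,y\in V}\chi(\delta_{xy})=\Bigl|\frac1n\sum_{x\in V}e(f(x)/m)\Bigr|^2.
$$
The average of the right-hand side over all $m^n$ functions $f$ is $1/n$. By Lemma \ref{lemspread},
$$
\EE\Bigl(\mathbf 1_{\cE_0}\sum_{\chi\text{ of order }m}w(\chi)\Bigr)\le\frac1m\cdot2m^{1-n}\cdot\frac{m^n}n=\frac2n.
$$
Thus, with high probability, $w(\chi)\le n^{-1/2}$ for every non-trivial character $\chi$ of $J/\ell J$.

On $\cE_0$, Lemma \ref{lemtyp}(2) applied to the level sets of $f$ gives
$$
\Bigl|\sum_{x,y\in V}(a_{xy}-q)\chi(\delta_{xy})\Bigr|\le\ell^2n^{7/4}.
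$$
It also gives $|D|\ge\theta n^2/2$. For each of the three choices of $D$, it follows that, with high probability, all non-trivial Fourier coefficients of the law of $\delta_{xy}$ in $J/\ell J$ are $O_{q,\ell}(n^{-1/4})$. By Theorem \ref{thmWood}, the number $|J/\ell J|$ of Fourier coefficients is bounded in probability. The proposition follows by Fourier inversion.
\end{proof}

\section{Generators of the Jacobian}\label{Sec5}

We now combine the two ranges of primes. Since $\tau=\tau(\{1\})$, the case $k=1$ of (\ref{eqrecip}) implies that
\begin{equation}\label{eqtau}
\EE\Bigl(\mathbf 1_{\cE_0}\sum_{p>K,\ p\mid\tau}\frac1p\Bigr)\le CK^{-1/4}+o(1)
\end{equation}
for fixed $K\ge K_0$. If $J_p$ is not cyclic, then $p$ divides $[J:\langle\delta_{12}\rangle]$. Hence Theorem \ref{thmlarge} gives
\begin{equation}\label{eqcyc}
\PP(J_p\text{ is not cyclic for some }p>K)\le CK^{-1/4}+o(1).
\end{equation}

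\begin{proof}[Proof of Theorem \ref{thmB}]
Let $H=\langle\delta_{x_1y_1},\dots,\delta_{x_ky_k}\rangle$, and let $H'$ be generated by $k$ independent uniform elements of $J$. On $\cE_0$ we have $|D|\ge\theta n^2/2$. By symmetry and Theorem \ref{thmlarge}, the index of $\langle\delta_{x_1y_1}\rangle$ has a prime factor greater than $K$ with probability at most $CK^{-1/4}+o(1)$. The same is then true of the index of $H$.

A uniform element of a non-trivial cyclic $p$-group fails to generate it with probability $1/p$. By (\ref{eqtau}) and (\ref{eqcyc}), we also have
\begin{equation}\label{equnif}
\PP([J:H']\text{ has a prime factor greater than }K)\le CK^{-1/4}+o(1).
\end{equation}

Let $\varepsilon>0$ and choose $K$ so that both of these bounds are at most $\varepsilon+o(1)$. By Theorem \ref{thmWood}, there is an integer $\ell\ge1$ which annihilates $\prod_{p\le K}J_p$ with probability at least $1-\varepsilon-o(1)$. Then each of the events $\ell J\not\subset H$ and $\ell J\not\subset H'$ has probability at most $2\varepsilon+o(1)$.

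The subgroups $H+\ell J$ and $H'+\ell J$ are determined by the images of the $k$ generators in $J/\ell J$. By Proposition \ref{propsmall}, the expected total variation distance between their conditional laws given $G$ is $o(1)$. Therefore $\EE\,\TV(\nu_G,\nu'_G)\le4\varepsilon+o(1)$. Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
If $A$ is a finite abelian $p$-group with $d(A)=r\le k$, then $k$ independent uniform elements generate $A$ with probability
\begin{equation}\label{eqgen}
\prod_{i=0}^{r-1}(1-p^{i-k}).
\end{equation}

(1) By (\ref{eqgen}), the probability that $d(J)$ uniform elements generate $J$ is at least
$$
\prod_{p\mid\tau}\prod_{i=1}^\infty(1-p^{-i})\ge\frac{\varphi(\tau)}\tau\prod_{i=2}^\infty\zeta(i)^{-1}.
$$
We have $\varphi(\tau)/\tau\ge K^{-1}(1-\sum_{p>K,\,p\mid\tau}p^{-1})$. By (\ref{eqtau}) and Markov's inequality, this is at least $1/(2K)$ with probability at least $1-CK^{-1/4}-o(1)$. Moreover, $d(J)$ is bounded in probability by Theorem \ref{thmWood} and (\ref{eqcyc}).

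Thus for every $\varepsilon>0$ there are $k_0$ and $c>0$ such that, with probability at least $1-\varepsilon-o(1)$, we have $d(J)\le k_0$ and at least a proportion $c$ of the $d(J)$-tuples of elements of $J$ generate $J$. Apply Theorem \ref{thmB} to adjacent pairs, for each $1\le k\le k_0$. With probability at least $1-\varepsilon-o(1)$, at least a proportion $c/2$ of the $d(J)$-tuples of edges generate $J$. This proves (1).

(2) Put $t=1/p$. By (\ref{eqrank}), (\ref{eqgen}) and the Gaussian binomial theorem,
$$
\PP(Q_{p,k}=0)=\prod_{i=1}^\infty(1+t^i)^{-1}\sum_{r=0}^kt^{r(r+1)/2}\binom kr_{\!t}=\prod_{i=k+1}^\infty(1+t^i)^{-1}.
$$
This is $1-O(p^{-2})$, so $Q_k$ is almost surely finite by the Borel--Cantelli lemma. Taking the product over $p$ gives $\PP(Q_k=0)=\prod_{i>k}\zeta(2i)/\zeta(i)$.

Let $H$ and $H'$ be as in the previous proof, with $D$ the set of all ordered pairs of distinct vertices. By Theorem \ref{thmWood}, the product of the Sylow $p$-subgroups of $J/H'$ for $p\le K$ converges in distribution to $\prod_{p\le K}Q_{p,k}$. Letting $K\to\infty$ and using (\ref{equnif}), we see that $J/H'$ converges in distribution to $Q_k$. By Theorem \ref{thmB}, so does $J/H$. Finally, the $2k$ vertices $x_i,y_i$ are distinct with high probability. Conditionally on this event, $J/H$ has the same law as $J/\langle\delta_{12},\dots,\delta_{2k-1,2k}\rangle$ by symmetry.
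\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By (\ref{eqrank}) and Euler's identity $\prod_{i\ge1}(1+t^i)^{-1}=\prod_{i\ge0}(1-t^{2i+1})$, we have $\PP(d(Y_p)\le1)=\prod_{i\ge1}(1-p^{-2i-1})$. Theorem \ref{thmWood} and (\ref{eqcyc}) therefore give
$$
\lim_{n\to\infty}\PP(J\text{ is cyclic})=\prod_{i=1}^\infty\zeta(2i+1)^{-1}>0
$$
for our fixed $q$. Part (1) now follows from Theorem \ref{thmC}(1). The case $k=1$ of Theorem \ref{thmC}(2) gives
$$
\lim_{n\to\infty}\PP(\delta_{12}\text{ generates }J)=\prod_{i=2}^\infty\frac{\zeta(2i)}{\zeta(i)}=\zeta(2)^{-1}\prod_{i=1}^\infty\zeta(2i+1)^{-1}.
$$
The ratio of these two limits is $\zeta(2)^{-1}=6/\pi^2$, which proves part (2). Part (3) is the case $k=1$ of Theorem \ref{thmB}, applied to the event that the subgroup is all of $J$.
\end{proof}

\begin{thebibliography}{BDF+18}

\bibitem[BG16]{BG16} R. Becker and D. B. Glass, Cyclic critical groups of graphs, Australas. J. Combin. 64 (2016), 366--375.

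\bibitem[BDF+18]{BDF18} D. Brandfonbrener, P. Devlin, N. Friedenberg, Y. Ke, S. Marcus, H. Reichard and E. Sciamma, Two-vertex generators of Jacobians of graphs, Electron. J. Combin. 25 (2018), Paper 1.15.

\bibitem[CKL+15]{CKL15} J. Clancy, N. Kaplan, T. Leake, S. Payne and M. M. Wood, On a Cohen--Lenstra heuristic for Jacobians of random graphs, J. Algebraic Combin. 42 (2015), 701--723.

\bibitem[CLP15]{CLP15} J. Clancy, T. Leake and S. Payne, A note on Jacobians, Tutte polynomials, and two-variable zeta functions of graphs, Exp. Math. 24 (2015), 1--7.

\bibitem[CTV06]{CTV06} K. P. Costello, T. Tao and V. Vu, Random symmetric matrices are almost surely nonsingular, Duke Math. J. 135 (2006), 395--413.

\bibitem[CV08]{CV08} K. P. Costello and V. Vu, The rank of random graphs, Random Structures Algorithms 33 (2008), 269--285.

\bibitem[FJLS21]{FJLS21} A. Ferber, V. Jain, K. Luh and W. Samotij, On the counting problem in inverse Littlewood--Offord theory, J. Lond. Math. Soc. 103 (2021), 1333--1362.

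\bibitem[GK19]{GK19} D. Glass and N. Kaplan, Chip-firing games and critical groups, arXiv:1908.04395.

\bibitem[Hal77]{Hal77} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, Period. Math. Hungar. 8 (1977), 197--211.

\bibitem[Hod23]{Hod23} E. Hodges, The distribution of sandpile groups of random graphs with their pairings, arXiv:2311.07078.

\bibitem[Lor89]{Lor89} D. Lorenzini, Arithmetical graphs, Math. Ann. 285 (1989), 481--501.

\bibitem[Lor08]{Lor08} D. Lorenzini, Smith normal form and Laplacians, J. Combin. Theory Ser. B 98 (2008), 1271--1300.

\bibitem[NW22a]{NW22a} H. H. Nguyen and M. M. Wood, Random integral matrices: universality of surjectivity and the cokernel, Invent. Math. 228 (2022), 1--76.

\bibitem[NW22b]{NW22b} H. H. Nguyen and M. M. Wood, Local and global universality of random matrix cokernels, arXiv:2210.08526.

\bibitem[Odl88]{Odl88} A. M. Odlyzko, On subspaces spanned by random selections of $\pm1$ vectors, J. Combin. Theory Ser. A 47 (1988), 124--133.

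\bibitem[Woo17]{Woo17} M. M. Wood, The distribution of sandpile groups of random graphs, J. Amer. Math. Soc. 30 (2017), 915--958.

\end{thebibliography}

\end{document}
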